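\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{oss}[teo]{Remark}
\def\R{\mathbb R}
\def\HH{\mathcal H}
\def\J{\mathcal J}
\def\F{\mathcal F}
\def\eps{\varepsilon}
\def\ind{\mathbf 1}
\def\res{\,\llcorner\,}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sing}{Sing}

\title[Plateau's laws up to the free boundary]{Plateau's laws up to the free boundary for clusters with Robin interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Bernoulli problem for a cluster of $N$ phases coupled by a Robin condition on the interfaces, and we prove existence and regularity of solutions for every $N$ and in every dimension. In dimension three the interfaces obey Plateau's laws up to the free boundary, which they reach orthogonally, alone or three at a time. At these contact points the free boundary fails to be $C^{1,1}$ by an explicit logarithm.
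\end{abstract}

\maketitle

\section{Introduction}

In most free boundary problems with several phases, the phases compete for space and an interface appears only when they obstruct each other. Guarino Lo Bianco, La Manna and Velichkov \cite{GLV2} introduced a model of the opposite kind, in which neighboring phases lower their energy by joining along an interface with a Robin condition. The resulting cluster is bounded by a Bernoulli free boundary and divided by weighted minimal surfaces, whose weight vanishes exactly where they meet the free boundary.

They solved the problem for two phases in the plane. In this paper we solve it for any number of phases and in any dimension, and we determine the optimal regularity of the state function and of the free boundary.

\subsection{The one-phase Bernoulli problem and minimizing partitions}
The model combines two classical problems. The first is the minimization of the Alt--Caffarelli functional \cite{AC}
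$$\J(v;A):=\int_A|\nabla v|^2\,dx+|\{v>0\}\cap A|.$$
The free boundary of a minimizer is smooth outside a closed set of dimension at most $d-d^*$, where $d^*$ is the first dimension in which there is a singular homogeneous minimizer \cite{We,Ve}. By \cite{JS,DJ} we have $5\le d^*\le7$, and the recent preprint \cite{OA} shows that $d^*=7$. Our proofs use only $d^*\ge5$. Throughout, dimension means Hausdorff dimension, and a set of negative dimension is empty.

The second is the minimization of the perimeter of a partition. In $\R^3$, Taylor \cite{Ta} proved Plateau's laws: the interface is locally modeled on a plane, on three half-planes meeting at $120^\circ$, or on the cone over the edges of a regular tetrahedron. For higher dimensions we refer to \cite{Si,CES}, and for films attached to a fixed wire to \cite{DG}.

\subsection{Robin conditions on a free interface}
Interfaces with energy $\int u^2\,d\HH^{d-1}$, where $u$ is the state function, were studied in \cite{GLV1} in the region where $u$ is positive. In the cluster problem $u$ vanishes on the free boundary, so the energy does not bound the area of the interfaces, and even existence is unclear. In \cite{GLV2} existence is deduced from a complete description of the planar two-phase solutions, obtained with a two-dimensional epiperimetric inequality and a conformal map. The regularity of the free boundary for $d=3,4$ is left there as an expectation.

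Motivated by this problem, Gasparetto, Paiano and Velichkov \cite{GPV} proved boundary $\eps$-regularity for a set that almost minimizes a degenerate weighted perimeter in a \emph{given} $C^{1,\alpha}$ domain. Together with Dierkes' classification of stable cones \cite{Di}, this bounds the dimension of its singular set. These results concern two phases and a prescribed weight. In the cluster problem the domain and the weight are unknowns, the domain may be singular, and with three or more phases the interfaces form junctions.

\subsection{Setting of the problem and main theorems}
Let $d\ge2$, $N\ge2$, $\beta>0$ and $\Lambda>0$. Let $E_1,\dots,E_N\subset\R^d$ be non-empty, smooth, bounded open sets with disjoint closures. We set $E:=\bigcup_iE_i$, $D:=\R^d\setminus\overline E$ and
$$\mathcal V:=\{u\in H^1(\R^d)\,:\,u\ge0,\ u=1\text{ on }E\}.$$
For $u\in\mathcal V$, let $\mathcal A(u)$ be the family of $N$-tuples $\Omega=(\Omega_1,\dots,\Omega_N)$ of disjoint sets of finite perimeter with $E_i\subset\Omega_i$ and $\{u>0\}\subset\bigcup_i\Omega_i$, up to null sets. The problem is
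\begin{equation}\label{e:pb}
\min\big\{J(u,\Omega)\,:\,u\in\mathcal V,\ \Omega\in\mathcal A(u)\big\},
\end{equation}
where
$$J(u,\Omega):=\int_D|\nabla u|^2\,dx+\beta\sum_{i<j}\int_{\partial^*\Omega_i\cap\partial^*\Omega_j}u^2\,d\HH^{d-1}+\Lambda|\{u>0\}\cap D|.$$
For $N=2$ this is the problem of \cite{GLV2}. When $u$ is continuous, we define
\begin{itemize}
\item the positivity set $\Omega_u:=\{u>0\}$ and the \emph{free boundary} $\Gamma:=\partial\Omega_u$;
\item the \emph{interface} $\Sigma$, which is the relative closure in $\Omega_u$ of $\Omega_u\cap\bigcup_i\partial^*\Omega_i$;
\item the \emph{contact set} $K:=\overline\Sigma\cap\Gamma$.
\end{itemize}
Suppose that $\Gamma$ is a $C^{1,\gamma}$ hypersurface near $x_0\in K$, for some $\gamma>0$. We call $x_0$ a \emph{simple contact point} if, near $x_0$, $\overline\Sigma$ is a $C^{1,\gamma}$ hypersurface with boundary $K$ that meets $\Gamma$ orthogonally. We call it a \emph{triple contact point} if, near $x_0$, $\overline\Sigma$ consists of three $C^{1,\gamma}$ sheets meeting at $120^\circ$ along a $(d-2)$-dimensional $C^{1,\gamma}$ edge, and the sheets and the edge meet $\Gamma$ orthogonally.

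\begin{teo}\label{t:main}
For every $d\ge2$ and $N\ge2$, problem \eqref{e:pb} has a solution. Every solution has the following properties.
\begin{enumerate}[\rm(i)]
\item $u$ has compact support, belongs to $C^{0,1/2}(\R^d)$ and is locally Lipschitz in $D$. The sets $\Gamma$ and $\Sigma\cap D$ have finite $\HH^{d-1}$ measure, and
$$\Delta u=\beta u\,\HH^{d-1}\res\Sigma+\sqrt\Lambda\,\HH^{d-1}\res\Gamma\quad\text{in }D.$$
\item Outside a closed set of dimension at most $d-d^*$, $\Gamma$ is $C^{1,\alpha}$ for every $\alpha<1$, and it is analytic away from $K$.
\item Outside a closed set of dimension at most $d-4$, every point of $K$ is a simple or a triple contact point. If $N=2$, then outside a closed set of dimension at most $d-\min\{6,d^*\}$ every point of $K$ is a simple contact point.
\item Outside a relatively closed set of dimension at most $d-3$ (at most $d-8$ if $N=2$), $\Sigma\cap D$ is locally a $C^{1,\gamma}$ hypersurface or the union of three such hypersurfaces meeting at $120^\circ$.
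\end{enumerate}
\end{teo}

In dimension three this gives a complete list of local configurations.

\begin{cor}[Plateau's laws up to the free boundary]\label{c:3d}
Let $d=3$. Then $\Gamma$ is a compact surface of class $C^{1,\alpha}$ for every $\alpha<1$, and $\Sigma\cap D$ satisfies Plateau's laws. Every point of $K$ is a simple or a triple contact point, and there are finitely many of the latter. In particular, tetrahedral points neither lie on $\Gamma$ nor accumulate at $\Gamma$.
\end{cor}

The Lipschitz bound is optimal, since $\nabla u$ jumps across $\Sigma$. The next theorem shows that $\alpha=1$ is not allowed in (ii) at any simple or triple contact point. It is new also in the plane.

\begin{teo}[The free boundary at the contact set]\label{t:log}
Let $0$ be a simple or a triple contact point of a solution. Choose coordinates in which $\Omega_u=\{x_d>\varphi(x')\}$ near $0$, with $\nabla\varphi(0)=0$. If $0$ is simple and $\overline\Sigma$ is tangent to $\{x_1=0\}$, then
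$$\varphi(x')=-\frac{\beta}{2\pi}\,x_1^2\,\log\frac1{|x'|}+O(|x'|^2).$$
If $0$ is triple and the edge is tangent to $\{x_1=x_2=0\}$, then
$$\varphi(x')=-\frac{3\beta}{8\pi}\,(x_1^2+x_2^2)\log\frac1{|x'|}+O(|x'|^2).$$
\end{teo}

\begin{oss}
The numbers $4$ and $6$ in (iii) are optimal for the blow-up problem, in which the weight is $x_d^2$ on a half-space. For $d=4$, the tetrahedral cone times a half-line is minimizing \cite{LM}. For $d=6$, so is the quotient of the cone over $S^4\times S^2$ in $\R^8$ \cite{Sio}. We do not construct solutions of \eqref{e:pb} with these singularities.
\end{oss}

\subsection*{Sketch of the proof and plan of the paper}
In Section \ref{s:relax} we minimize a relaxed functional, for which the phases may have infinite perimeter. In Section \ref{s:lip} we prove that $u$ is Lipschitz, with no information on the singularities of $\Sigma$. The reason is a cancellation: stationarity bounds the Riesz transform of the interface measure. The same estimate lets us replace $u$ by a function with bounded Laplacian and the same free boundary, which gives the regularity of $\Gamma$ in Section \ref{s:fb}.

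Section \ref{s:part} collects the facts we need on minimizing partitions. In Section \ref{s:contact} we show that, near a regular point of $\Gamma$, the metric $dx^2+u^2g_{S^2}$ on $\Omega_u\times S^2$ extends to a H\"older metric on an open set of $\R^{d+2}$, in which the cluster is a minimizing partition. This replaces the conformal map and the rotation used in \cite{GLV2}; for the model weight the correspondence is noted in \cite{GPV}. We then classify the boundary cones for $d\le 3$ by a stability inequality that holds across junctions.

In Section \ref{s:per} we prove that the contact set is porous in $\Gamma$, also at singular points of $\Gamma$, and deduce that the phases have finite perimeter. Theorem \ref{t:main} and Corollary \ref{c:3d} are proved in Section \ref{s:proof}, and Theorem \ref{t:log} in Section \ref{s:log}.

A dilation by $\sqrt\Lambda$ replaces $(\beta,\Lambda)$ by $(\beta/\sqrt\Lambda,1)$ and preserves all the statements, so we assume that $\Lambda=1$. The positive constants $c$, $C$, $r_0$ may depend on the solution. We denote by $\Phi$ the fundamental solution of $\Delta$, and we use precise representatives of Sobolev functions.

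\section{The relaxed problem and H\"older estimates}\label{s:relax}

In this section we solve a weak form of \eqref{e:pb}, in the spirit of the $SBV$ approach to Robin problems \cite{BG}. For $v\in H^1(\R^d)\cap L^\infty(\R^d)$ and a measurable set $F$, we define
$$\Per_v(F):=\sup\Big\{\int_F\dive(v^2\xi)\,dx\,:\,\xi\in C^1_c(\R^d;\R^d),\ |\xi|\le1\Big\}.$$
This is the total variation of $D(v^2\ind_F)-\ind_F\nabla(v^2)$. When it is finite, we write $\Per_v(F;\cdot)$ for the total variation measure. If $F$ has finite perimeter, then $\Per_v(F)=\int_{\partial^*F}v^2\,d\HH^{d-1}$.

A \emph{relaxed competitor} is a function $u\in\mathcal V$ with $u\le1$, together with a measurable partition $\Omega$ of $\{u>0\}$ such that $E_i\subset\Omega_i$. Its energy is
$$J^*(u,\Omega):=\J(u;D)+\frac\beta2\sum_i\Per_u(\Omega_i).$$
Let $u\le 1$ and $\Omega\in\mathcal A(u)$. Since $\HH^{d-1}$-almost every point is a Lebesgue point of $u$, we have $u=0$ almost everywhere on $\partial^*(\bigcup_i\Omega_i)$. Hence
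\begin{equation}\label{e:JJ}
J(u,\Omega)=J^*\big(u,(\Omega_i\cap\{u>0\})_i\big).
\end{equation}
Moreover, replacing $u$ by $\min\{u,1\}$ strictly decreases a finite value of $J$, unless $u\le1$.

\begin{prop}
$J^*$ has a minimizer.
\end{prop}
\begin{proof}
Along a minimizing sequence, $u_k$ is bounded in $H^1$ and $w_{k,i}:=u_k^2\ind_{\Omega_{k,i}}$ is bounded in $BV$. Up to a subsequence, $u_k\to u$ weakly in $H^1$ and almost everywhere, and $w_{k,i}\to w_i$ almost everywhere. Then $\sum_iw_i=u^2$ and $w_iw_j=0$ for $i\ne j$, so the sets $\Omega_i:=\{w_i>0\}$ form an admissible partition. For fixed $\xi$, the integral
$$\int_{\Omega_{k,i}}\dive(u_k^2\xi)=\int\big(w_{k,i}\dive\xi+2\sqrt{w_{k,i}}\,\nabla u_k\cdot\xi\big)$$
passes to the limit. Thus all the terms of $J^*$ are lower semicontinuous.
\end{proof}

Until the end of Section \ref{s:per}, $(u,\Omega)$ is an arbitrary minimizer of $J^*$. The next lemma uses the competitor of \cite{GLV2}.

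\begin{lemma}\label{l:ball}
Let $B$ be a ball of radius at most $r_0$, and let $v\in H^1(\R^d)$ satisfy $v=u$ outside $B$ and $v=1$ on $E$. Then
\begin{equation}\label{e:ball}
\J(u;B)+\frac\beta2\sum_i\Per_u(\Omega_i;B)\le\J(v;B)+\beta\int_{\partial B}u^2\,d\HH^{d-1}.
\end{equation}
Moreover, $u\in C^{0,1/2}(\R^d)$.
\end{lemma}
\begin{proof}
We may assume that $0\le v\le1$ and that $\overline B$ does not meet $\overline E_i$ for $i\ge2$. Assign $B\cap\{v>0\}$ to the first phase, and call $\Omega'$ the new partition. The measures $\Per_v(\Omega_i';\cdot)$ vanish in $B$ and are unchanged outside $\overline B$. On $\partial B$ they are given by the jumps of $v^2\ind_{\Omega_i'}$. The traces of these functions from either side are non-negative and add up to $u^2$. So the jumps add up to at most $2u^2$, and \eqref{e:ball} follows.

Let $h$ be the harmonic replacement of $u$ in $B_r(x)\cap D$, with $h=1$ on $E$. By \eqref{e:ball}, $\int_{B_r(x)}|\nabla(u-h)|^2\le Cr^{d-1}$. Since $\partial E$ is smooth, the gradient estimate for $h$ gives
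$$\int_{B_\rho(x)}|\nabla u|^2\le C\Big(\frac\rho r\Big)^d\int_{B_r(x)}|\nabla u|^2+Cr^{d-1}\qquad\text{for }\rho\le r\le r_0.$$
By iteration, $\int_{B_\rho(x)}|\nabla u|^2\le C\rho^{d-1}$, and Morrey's lemma applies.
\end{proof}

In particular, $\Omega_u$ is open and contains $\overline E$, and $u\to0$ at infinity. Since $u^2\ind_{\Omega_i}\in BV$, each $\Omega_i$ has locally finite perimeter in $\Omega_u$. We define the \emph{interface measure}
$$\mu:=\frac12\sum_i\HH^{d-1}\res(\partial^*\Omega_i\cap\Omega_u),$$
whose support in $\Omega_u$ is $\Sigma$.

\begin{lemma}
Let $v\in\mathcal V$ with $v\le Cu$. Let $\Omega'$ be a partition of $\Omega_u$ into sets of locally finite perimeter in $\Omega_u$, with $E_i\subset\Omega_i'$ and interface measure $\mu'$. Then
\begin{equation}\label{e:min}
\J(u;D)+\beta\int u^2\,d\mu\le\J(v;D)+\beta\int v^2\,d\mu'.
\end{equation}
\end{lemma}
\begin{proof}
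We may assume that $v\le1$. For $t>0$, the function $(v-t)_+$ has compact support in $\Omega_u$. By lower semicontinuity as $t\to0$, we get $\frac12\sum_i\Per_v(\Omega_i')\le\int v^2\,d\mu'$. On the other hand, $\frac12\sum_i\Per_u(\Omega_i;\Omega_u)=\int u^2\,d\mu$.
\end{proof}

Taking $\Omega'=\Omega$ and $v=u+t\phi$, we obtain
\begin{equation}\label{e:pde}
\Delta u=\beta u\mu\qquad\text{in }\Omega_u\cap D.
\end{equation}
Taking $\Omega'=\Omega$ and $v\le u$, we obtain $\J(u;D)\le\J(v;D)$. It is well known \cite{AC,Ve} that this inward minimality makes $u$ subharmonic in $D$ and non-degenerate:
\begin{equation}\label{e:nd}
\sup_{B_r(x)}u\ge cr\qquad\text{whenever }x\in\overline\Omega_u\text{ and }B_{2r}(x)\subset D.
\end{equation}
Since $u\to0$ at infinity, $\Omega_u$ is bounded. Thus $\Gamma$ is a compact subset of $D$.

\section{Lipschitz continuity of $u$}\label{s:lip}

In this section we show that, near $\Gamma$, the function $u$ is locally a small Lipschitz perturbation of a harmonic function. We set $\delta(x):=\dist(x,\R^d\setminus\Omega_u)$.

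\begin{lemma}\label{l:growth}
We have $c\delta\le u\le C\delta$. Moreover,
\begin{equation}\label{e:ahl}
\mu(B_s(x))\le Cs^{d-1}\qquad\text{for }x\in\Omega_u\text{ and }s\le\delta(x)/2.
\end{equation}
For $x\in\Gamma$, $r\le r_0$ and $v\in u+H^1_0(B_r(x))$, we have
\begin{equation}\label{e:am}
\J(u;B_r(x))\le\J(v;B_r(x))+Cr^{d+1}.
\end{equation}
\end{lemma}
\begin{proof}
Let $B_{2s}(x)\subset D$ be a small ball, and let $\phi$ be a cut-off function for $B_s(x)$ in $B_{2s}(x)$. We use \eqref{e:ball} with $v=u+t\phi$ and optimize in $t>0$. Since $\Delta u\ge0$, this gives
\begin{equation}\label{e:lap}
\Delta u(B_s(x))\le Cs^{\frac{d-2}2}\Big(|B_{2s}(x)\cap\{u=0\}|+\int_{\partial B_{2s}(x)}u^2\Big)^{1/2}.
\end{equation}
The mean $M(r)$ of $u$ on $\partial B_r(x)$ satisfies
$$M(r)=u(x)+c_d\int_0^rs^{1-d}\Delta u(B_s(x))\,ds\qquad\text{and}\qquad\sup_{B_{r/2}(x)}u\le CM(r).$$
If $x\in\Gamma$, then $u\le Cs^{1/2}$ in $B_{2s}(x)$, so \eqref{e:lap} gives $\Delta u(B_s(x))\le Cs^{d-1}$. Hence $M(r)\le Cr$, which proves that $u\le C\delta$.

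If $x\in\Omega_u$, $\delta=\delta(x)$ is small and $2s<\delta$, then \eqref{e:lap} gives $\Delta u(B_s(x))\le C\delta s^{d-3/2}$. Together with \eqref{e:nd}, this yields
$$c\delta\le M(\delta/2)\le u(x)+C\delta^{3/2}.$$
So $u\ge c\delta$ near $\Gamma$, and then everywhere by compactness. Now \eqref{e:ahl} follows from \eqref{e:ball} with $v=u$, and \eqref{e:am} follows from \eqref{e:ball}.
\end{proof}

The bound \eqref{e:ahl} alone gives only a log-Lipschitz estimate for $u$. The logarithm is removed by stationarity.

\begin{prop}\label{p:lip}
Let $x_0\in\Omega_u\cap D$ and $r:=\frac18\min\{\delta(x_0),\dist(x_0,E)\}$. Then $u=h+p$ in $B_r(x_0)$, where $h$ is harmonic and
$$|\nabla h|\le\frac Cr\,u(x_0),\qquad |p|\le Cr\,u(x_0),\qquad|\nabla p|\le Cu(x_0).$$
In particular, $u$ is locally Lipschitz in $D$.
\end{prop}
\begin{proof}
Let $U(x):=u(x_0+rx)/u(x_0)$, let $m$ be the rescaled interface measure restricted to $B_4$, and let $b:=\beta r\le C$. In $B_4$ we have $c\le U\le C$ and $\Delta U=bUm$, and $m(B_s(x))\le Cs^{d-1}$ for all $x$ and $s$. We write $U=H+Q$, where $Q:=b\,\Phi*(Um)$ and $H$ is harmonic in $B_4$. Then $|Q|\le Cb$ in $B_4$, and so $|\nabla H|\le C$ in $B_3$. It remains to prove that $|\nabla Q|\le Cb$ in $B_1$.

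\smallskip\noindent\textbf{Integrability of $\nabla Q$.}
Let $1<q<\infty$ and $\tau:=\frac1{2q}$. By H\"older's inequality,
$$\Big(\int\frac{dm(z)}{|x-z|^{d-1}}\Big)^q\le\Big(\int\frac{dm(z)}{|x-z|^{d-1-\tau}}\Big)^{q-1}\int\frac{dm(z)}{|x-z|^{d-1+\tau(q-1)}}.$$
The first factor is bounded and the second is integrable in $x$. Thus $\|\nabla Q\|_{L^q(B_4)}\le C_qb$. In particular, $\|U\|_{C^{0,1/2}(B_3)}\le C$.

\smallskip\noindent\textbf{Stationarity.}
We move both $u$ and $\Omega$ by the flow of a vector field in \eqref{e:min}. For $X\in C^1_c(B_3;\R^d)$ this gives
$$b\int U^2\dive_\Sigma X\,dm=-\int\mathbb T(\nabla U):DX\,dx,\qquad\mathbb T(\xi):=|\xi|^2I-2\xi\otimes\xi.$$
The field $\mathbb T(\nabla H)$ is divergence free, and $\|\mathbb T(\nabla U)-\mathbb T(\nabla H)\|_{L^{2d}(B_3)}\le Cb$. Fix $y\in B_1$ and write $z=x-y$ and $\rho=|z|$. Since $\rho^{1-d}\in L^{2d/(2d-1)}(B_3)$, we obtain
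\begin{equation}\label{e:stat}
\Big|\int U^2\dive_\Sigma X\,dm\Big|\le C\sup\big(\rho^{d-1}|DX|\big).
\end{equation}

\smallskip\noindent\textbf{The cancellation.}
Let $\chi=\chi(\rho)$ be a standard cut-off function, equal to $1$ on $[2\eps,\frac12]$ and to $0$ outside $[\eps,1]$. Let $e$ be a unit vector. We denote by $z^T$ and $z^\perp$ the tangential and normal parts of $z$, and we set $\vartheta:=|z^\perp|^2/\rho^2$. The fields
$$X_1:=\chi\rho^{1-d}z,\qquad X_2:=\Big(\int_\rho^\infty\chi(s)s^{1-d}\,ds\Big)e,\qquad X_3:=\chi\rho^{-d}(z\cdot e)z$$
satisfy $|DX_j|\le C\rho^{1-d}$, and
\begin{align*}
\dive_\Sigma X_1&=(d-1)\chi\rho^{1-d}\vartheta+O(|\chi'|\rho^{2-d}),\\
\dive_\Sigma X_2&=-\chi\rho^{-d}\,z^T\cdot e,\\
\dive_\Sigma X_3&=\chi\rho^{-d}\big((d\vartheta-1)\,z\cdot e+z^T\cdot e\big)+O(|\chi'|\rho^{2-d}).
\end{align*}
We have $\int|\chi'|\rho^{2-d}\,dm\le C$. Hence \eqref{e:stat} with $X_1$ gives $\int U^2\chi\rho^{1-d}\vartheta\,dm\le C$. Then \eqref{e:stat} with $X_2+X_3$ gives
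$$\Big|\int U^2\chi\,\frac{z\cdot e}{\rho^d}\,dm\Big|\le C,$$
uniformly in $\eps$. Replacing $U^2$ by $U(y)U$ changes the integral by at most $C\int\rho^{3/2-d}\,dm\le C$. Up to a bounded error and the factor $-c_db\,U(y)$, the new integral equals $b^{-1}$ times the derivative $\partial_e$ at $y$ of a radial mollification of $Q$ at scale $\eps$, multiplied by $b$. In other words, these mollifications have gradient bounded by $Cb$ in $B_1$. Letting $\eps\to0$ concludes the proof.
\end{proof}

\begin{cor}\label{c:tilde}
In a neighborhood of $\Gamma$ there is a continuous function $\tilde u$, which vanishes outside $\Omega_u$, is smooth and positive in $\Omega_u$, and satisfies there
\begin{equation}\label{e:tilde}
|\tilde u-u|\le C\delta^2,\qquad|\nabla\tilde u-\nabla u|\le C\delta,\qquad|\Delta\tilde u|\le C.
\end{equation}
\end{cor}
\begin{proof}
Take a Whitney covering of $\Omega_u$ near $\Gamma$ by the balls of Proposition \ref{p:lip}, with harmonic functions $h_j$ and a partition of unity $\eta_j$ such that $|\nabla^k\eta_j|\le C_k\delta^{-k}$. Set $\tilde u:=\sum_j\eta_jh_j$. Since $\sum_j\eta_j=1$,
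$$\Delta\tilde u=\sum_j\big((h_j-u)\Delta\eta_j+2\nabla(h_j-u)\cdot\nabla\eta_j\big),$$
and \eqref{e:tilde} follows. Positivity follows from $u\ge c\delta$.
\end{proof}

\section{Regularity of the free boundary}\label{s:fb}

In this section we apply the one-phase theory to $\tilde u$. A \emph{blow-up sequence} is a sequence
$$u_k(x):=\frac1{r_k}u(x_k+r_kx),\qquad x_k\in\Gamma,\quad r_k\to0.$$
The functions $u_k$ are equi-Lipschitz and non-degenerate, and they minimize $\J$ in every ball up to an error that tends to zero, by \eqref{e:am}. By the usual compactness argument \cite{AC,Ve}, a subsequence converges locally uniformly to a global minimizer $u_0$ of $\J$, and the free boundaries converge locally in the Hausdorff distance. The rescalings $\tilde u_k$ of $\tilde u$ have the same limit.

Let $\Reg$ be the set of points of $\Gamma$ at which some blow-up with fixed center is a half-plane solution $(x\cdot\nu)_+$, $|\nu|=1$. Let $\Sing:=\Gamma\setminus\Reg$.

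\begin{prop}\label{p:fb}
\begin{enumerate}[\rm(a)]
\item Suppose that a blow-up sequence converges to $(x_d)_+$. Then, for $k$ large and in any fixed ball, $\{u_k>0\}$ is the epigraph of a function $\varphi_k\to0$. The functions $\varphi_k$ and $\tilde u_k|_{\{u_k>0\}}$ are bounded in $C^{1,\alpha_0}$ for some $\alpha_0>0$, and $|\nabla\tilde u_k|=1$ on the free boundary.
\item $\Reg$ is relatively open in $\Gamma$ and is $C^{1,\alpha}$ for every $\alpha<1$. The function $\tilde u|_{\Omega_u}$ is $C^{1,\alpha}$ up to $\Reg$.
\item $\Sing$ has dimension at most $d-d^*$.
\item $\Delta u\res\Gamma=\HH^{d-1}\res\Gamma$, and $cr^{d-1}\le\HH^{d-1}(\Gamma\cap B_r(x))\le Cr^{d-1}$ for $x\in\Gamma$ and $r\le r_0$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Let $\phi$ be smooth, with $\nabla\phi(x_0)\ne0$, and suppose that $\phi_+$ touches $\tilde u$ from below (above) at $x_0\in\Gamma$. Then $(\nabla\phi(x_0)\cdot x)_+$ touches a blow-up $u_0$ at $x_0$ from the same side. Minimizers of $\J$ are viscosity solutions \cite{Ve}, so $|\nabla\phi(x_0)|\le1$ (respectively $\ge1$). Thus $\tilde u_k$ is a viscosity solution of
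$$\Delta\tilde u_k=f_k\ \text{ in }\{\tilde u_k>0\},\qquad|\nabla\tilde u_k|=1\ \text{ on }\partial\{\tilde u_k>0\},$$
where $f_k$ is smooth in $\{\tilde u_k>0\}$ and $|f_k|\le Cr_k$.

De Silva's theorem \cite[Theorem 1.1]{DS} states that if such a solution satisfies $(x_d-\bar\eps)_+\le\tilde u_k\le(x_d+\bar\eps)_+$ and $|f_k|\le\bar\eps$ in $B_1$, with $\bar\eps$ universal, then its free boundary in $B_{1/2}$ is a $C^{1,\alpha_0}$ graph, with universal bounds. The proof uses $f_k$ only in the positivity set. The flatness assumption holds for large $k$ by uniform convergence and \eqref{e:nd}. The bound on $\tilde u_k$ is then the boundary Schauder estimate.

(b) By (a), $\Reg$ is relatively open and $C^{1,\alpha_0}$. Near a point of $\Reg$ with inner normal $e_d$, we use the coordinates $y=(x',\tilde u(x))$ and write $x_d=\zeta(y)$. Then $\zeta$ is $C^{1,\alpha_0}$ up to $\{y_d=0\}$, and
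$$\dive\big(\nabla\mathcal L(\nabla\zeta)\big)=-2\Delta\tilde u\ \text{ in }\{y_d>0\},\qquad\partial_{\xi_d}\mathcal L(\nabla\zeta)=0\ \text{ on }\{y_d=0\},$$
where $\mathcal L(\xi):=(1+|\xi'|^2)/\xi_d+\xi_d$ is locally uniformly convex in $\{\xi_d>0\}$. The tangential difference quotients of $\zeta$ solve linear conormal problems with equicontinuous coefficients, whose right-hand sides are divergences of uniformly bounded fields. So they are bounded in $W^{1,q}$ for every $q<\infty$. Recovering $\partial_{dd}\zeta$ from the equation, we get $\zeta\in W^{2,q}$.

(c) By (a) and a diagonal argument, singular points of $u_k$ can accumulate only at singular points of $u_0$. If $\HH^s(\Sing)>0$, we blow up at a point of positive upper density for $\HH^s_\infty\res\Sing$. We obtain a minimizer of $\J$ whose singular set has positive $\HH^s$ measure. Hence $s\le d-d^*$.

(d) Summing \eqref{e:ahl} over a Whitney covering, we get $\int_{B_r(x)}u\,d\mu\le Cr^d$ for $x\in\Gamma$. Thus, along any blow-up sequence, the rescalings of $\sigma:=\Delta u\res\Gamma$ converge to $\Delta u_0$, which has positive mass in every ball centered at $0$. By compactness, $cr^{d-1}\le\sigma(B_r(x))\le Cr^{d-1}$. On $\Reg$ the density of $\sigma$ equals $1$, and $\HH^{d-1}(\Sing)=0$.
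\end{proof}

\section{Minimizing partitions in a H\"older metric}\label{s:part}

In this section we recall the classical theory of minimizing partitions and put it in the form that we need.

Let $G$ be a $C^{0,\alpha}$ Riemannian metric on an open set of $\R^n$, and let $\F=(F_1,\dots,F_N)$ be a partition of this set. We denote by $P_G(\F;\cdot)$ one half of the sum of the $G$-perimeters of the phases, and by $S=S(\F)$ the support of this measure. We omit $G$ when it is Euclidean. The partition is \emph{$G$-minimizing} if compactly supported changes do not decrease $P_G$. It is \emph{$\lambda$-minimizing} if every such change $\F'$ decreases $P$ by at most $\lambda|\F\Delta\F'|$, where $|\F\Delta\F'|:=\sum_i|F_i\Delta F_i'|$.

A \emph{model} is a hyperplane, or the union of three half-hyperplanes meeting at $120^\circ$ along an $(n-2)$-plane, called the \emph{spine}. For closed sets $S$ and $T$ we put
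$$\mathrm d_{p,r}(S,T):=\frac1r\max\Big\{\sup_{S\cap B_r(p)}\dist(\cdot,T),\ \sup_{T\cap B_r(p)}\dist(\cdot,S)\Big\}.$$
We let $\Theta(p,r)$ be the infimum of $\mathrm d_{p,r}(S,T)$ over all models $T$, computed in affine coordinates in which $G(p)=I$.

We use four facts. For the first three, see \cite{Le} and \cite[Parts III and IV]{Ma}. The proofs of (P1) and (P2) use only cut-and-paste competitors, such as merging a phase with the neighbor with which it shares the largest interface in a ball. They apply to both classes of minimizers.
\begin{enumerate}[(P1)]
\item If $p\in S$ and $r$ is small, at least two phases satisfy $|F_i\cap B_r(p)|\ge cr^n$, and $cr^{n-1}\le P(\F;B_r(p))\le Cr^{n-1}$. In particular, $P(\F;\cdot)=\HH^{n-1}\res S$.
\item If $G_k\to I$ uniformly, or $\lambda_k\to0$, then the corresponding minimizers subconverge to a Euclidean minimizer. The perimeter measures converge, and the interfaces converge locally in the Hausdorff distance.
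\item Blow-ups of Euclidean minimizers are minimizing cones. If $\F\times\R$ is minimizing, so is $\F$. The non-empty interface of a minimizing cone is a model if $n\le2$. It is a hyperplane if $N=2$ and $n\le7$ \cite{Sims}.
\item There are $\eps_0,\kappa\in(0,1)$ such that, if $\F$ is $\eps_0$-minimizing in $B_1$ and $\mathrm d_{0,1}(S,T)\le\eps_0$ for a model $T$, then $\Theta(q,\rho)\le C\rho^\kappa$ for all $q\in S\cap B_{\eps_0}$ and $\rho\le\eps_0$.
\end{enumerate}
Fact (P4) follows from the theorems of Allard \cite{Al} and Simon \cite{Si}; see \cite{CES} for the case of bounded mean curvature. They state that an integral varifold with small mean curvature, close to a hyperplane or to a triple junction with multiplicity one, is in a smaller ball a $C^{1,\kappa}$ perturbation of it, with uniform bounds. Here $S$ has mean curvature at most $C\eps_0$, and it is close to $T$ as a varifold by (P1) and (P2). We use Simon's theorem if the spine of $T$ passes near $0$, and Allard's theorem in a smaller ball otherwise.

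In a H\"older metric the mean curvature need not be bounded. We reduce to (P4) by a penalization, as in the selection principle of \cite{CL}. A statement of this kind for almost-minimal sets was announced by White (see \cite{CES}).

\begin{lemma}\label{l:Y}
There are $\eps,\gamma>0$, depending on $n$, $N$ and $\alpha$, with the following property. Let $\F$ be $G$-minimizing in $B_2$, with $\|G-I\|_{C^{0,\alpha}}\le\eps$. Let $\mathrm d_{0,2}(S,T)\le\eps$, where $T$ is a hyperplane through $0$ or a triple junction whose spine contains $0$. Then $S\cap B_{1/4}$ is, respectively, a $C^{1,\gamma}$ hypersurface or the union of three $C^{1,\gamma}$ hypersurfaces that meet at $120^\circ$, in the metric $G$, along their common boundary.
\end{lemma}
\begin{proof}
\textbf{Comparison with a $\lambda$-minimizer.}
Let $p\in S\cap B_1$, let $r$ be small, and suppose that $\Theta(p,r)\le\eps_0/4$. We normalize $G(p)=I$ and rescale $B_r(p)$ to $B_2$. Then $|G-I|\le\omega:=Cr^\alpha$. Let $\F'$ minimize
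$$P(\F';B_2)+\sqrt\omega\,|\F'\Delta\F|$$
among the partitions that coincide with $\F$ outside $B_{3/2}$. Then $\F'$ is $\sqrt\omega$-minimizing in $B_{3/2}$. The $G$-minimality of $\F$ gives
$$\sqrt\omega\,|\F'\Delta\F|\le P(\F;B_2)-P(\F';B_2)\le C\omega.$$
By (P1) for both partitions, their interfaces are at distance at most $C\omega^{1/(2n)}$ from each other in $B_{5/4}$. So (P4) applies to $\F'$. With $\tau:=\alpha/(4n)$, we obtain
$$\Theta(p,\rho r)\le C\rho^\kappa+Cr^{2\tau}/\rho\qquad\text{for }r^\tau\le\rho\le c.$$
In particular, $\Theta(p,r^{1+\tau})\le Cr^{\kappa\tau}$.

\smallskip\noindent\textbf{Decay.}
Fix $r_1$ so small that the previous step applies for $r\le r_1$ and $Cr_1^{\kappa\tau}\le\eps_0/4$. If $\eps$ is small, then $\Theta(p,r)\le\eps_0/4$ for $r\in[r_1^{1+\tau},r_1]$. By induction, $\Theta(p,s)\le Cs^{2\gamma}$ for $s\le r_1^{1+\tau}$, where $2\gamma:=\kappa\tau/(1+\tau)$. Given $\eta>0$, we can therefore choose $r_1$ and then $\eps$ so that
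$$\Theta(p,s)<\eta s^\gamma\qquad\text{for all }p\in S\cap B_1\text{ and }s\le1/2.$$
Let $T_{p,s}$ be a model realizing this bound.

\smallskip\noindent\textbf{Parametrization.}
Suppose that two models are close in a ball and that the spine of one meets the concentric half ball. Then both are triple junctions, and their spines and sheets are close at the same rate. We apply this to the models $T_{p,s}$ at nearby points and comparable scales. The variation of $G$ is absorbed in the errors, because $\gamma\le\alpha$.

Let $M$ be the set of points of $S$ at which some blow-up is a triple junction whose spine contains the origin. Let $q\in B_{s/2}(p)$ lie on the spine of $T_{p,s}$. Following the spines through the scales $4^{-k}s$, we find a Cauchy sequence whose limit lies in $M$, within $C\eta s^{1+\gamma}$ of $q$. Conversely, if $z\in M$, summing over dyadic scales gives a unique tangent cone $T_z$, with $\mathrm d_{z,s}(S,T_z)\le C\eta s^\gamma$ at all scales $s\le1/2$.

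If $T$ is a hyperplane, this shows that $M\cap B_{1/2}$ is empty. Otherwise, $z\mapsto T_z$ is $\gamma$-H\"older, and in $B_s(z)$ the set $M$ and the spine of $T_z$ are within $C\eta s^{1+\gamma}$ of each other. A closed set with this property is a $C^{1,\gamma}$ manifold of dimension $n-2$ \cite[Proposition 9.1]{DKT}.

Finally, let $p\in S\cap B_{1/4}$ and $\ell:=\min\{\frac14,\dist(p,M)\}>0$. For $p'\in S\cap B_{\ell/4}(p)$ and $s\le\ell/2$, the spine of $T_{p',s}$ cannot meet $B_{s/2}(p')$. So $T_{p',s}$ is flat in $B_{s/4}(p')$. By the same criterion, $S\cap B_{\ell/8}(p)$ is a $C^{1,\gamma}$ graph whose normal has uniformly bounded H\"older seminorm. In the triple junction case, this normal is within $C\eta\ell^\gamma$ of the normal to a sheet of $T_z$, where $z\in M$ is nearest to $p$. Hence $S\setminus M$ splits into three graphs whose normals are H\"older continuous up to $M$.
\end{proof}

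We call $p\in S$ a \emph{model point} if some blow-up at $p$ is a model. By Lemma \ref{l:Y}, model points form a relatively open set, near which $S$ has the structure described in the lemma. Moreover, along a converging blow-up sequence, non-model points can accumulate only at non-model points. By (P3) and Federer's dimension reduction, the non-model points form a set of dimension at most $n-3$, and at most $n-8$ if $N=2$.

\section{Regularity of the interface up to the free boundary}\label{s:contact}

In this section we prove the following result.

\begin{prop}\label{p:contact}
Outside a set of dimension at most $d-4$, every point of $K\cap\Reg$ is a simple or a triple contact point. If $N=2$, the exceptional set has dimension at most $d-6$ and there are no triple contact points.
\end{prop}

\subsection{Lifting to dimension $d+2$}
Let $0\in\Reg$, with $\Omega_u=\{x_d>\varphi(x')\}$ near $0$ and $\nabla\varphi(0)=0$. Let $\nu$ be the inner normal. Whitney's extension theorem gives a $C^{1,\alpha}$ map $\Psi$ such that
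$$\Psi(y',0)=(y',\varphi(y'))\qquad\text{and}\qquad\partial_d\Psi(y',0)=\nu(y',\varphi(y')).$$
Near $0$, it is a diffeomorphism of $\{y_d\ge0\}$ onto $\overline\Omega_u$. We write the points of $\R^{d+2}$ as $(y',Z)\in\R^{d-1}\times\R^3$, and we set
$$L:=\{Z=0\},\qquad\omega:=Z/|Z|,\qquad\pi(y',Z):=\Psi(y',|Z|).$$
The group $O(3)$ acts on $Z$. Outside $L$, the map $(\pi,\omega)$ is a $C^1$ diffeomorphism onto an open subset of $\Omega_u\times S^2$. Let $G$ be the pull-back of $dx^2+u^2g_{S^2}$, and let $\widehat\Omega_i:=\pi^{-1}(\Omega_i)$.

\begin{lemma}\label{l:lift}
Near $0$, the metric $G$ extends to an $O(3)$-invariant $C^{0,\alpha}$ metric with $G(0)=I$, and $\widehat\Omega$ is $G$-minimizing. Its interface is $\pi^{-1}(\overline\Sigma)$.
\end{lemma}
\begin{proof}
The matrix $g:=D\Psi^TD\Psi$ is $C^{0,\alpha}$, and $g_{jd}=\delta_{jd}$ on $\{y_d=0\}$. Let $a:=(u\circ\Psi)/y_d$. The function $(\tilde u\circ\Psi)/y_d$ is $C^{0,\alpha}$ and equals $1$ on $\{y_d=0\}$. By \eqref{e:tilde}, it differs from $a$ by a Lipschitz function that vanishes there. Evaluating the coefficients at $(y',|Z|)$, we have
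\begin{align*}
G={}&\sum_{i,j<d}g_{ij}\,dy_idy_j+|dZ|^2+2\sum_{j<d}g_{jd}\,dy_j\,(\omega\cdot dZ)\\
&+(g_{dd}-1)(\omega\cdot dZ)^2+(a^2-1)\big(|dZ|^2-(\omega\cdot dZ)^2\big).
\end{align*}
Every term containing $\omega$ has a $C^{0,\alpha}$ coefficient that vanishes on $L$. Since $|\nabla\omega|\le C/|Z|$, these terms are $C^{0,\alpha}$.

The set $L$ is $\HH^{d+1}$-negligible, so it plays no role in the perimeters. Let $A$ be a small relatively open subset of $\overline\Omega_u$. Let $\F$ be a partition with finite perimeter that coincides with $\widehat\Omega$ outside a compact subset of $\pi^{-1}(A)$. For almost every $\omega\in S^2$, the slice of $\F$ at $\omega$ is a partition of $A\cap\Omega_u$ with locally finite perimeter. Let $\mu_\omega$ be its interface measure. The volume element of $G$ is $u^2\,dx\,d\omega$. Discarding the derivatives of $\ind_{F_i}$ in $\omega$ and using \eqref{e:min} with $v=u$, we get
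$$P_G(\F;\pi^{-1}(A))\ge\int_{S^2}\int_Au^2\,d\mu_\omega\,d\omega\ge|S^2|\int_Au^2\,d\mu=P_G(\widehat\Omega;\pi^{-1}(A)).\qedhere$$
\end{proof}

\subsection{Classification of the boundary cones}
For two phases the next result is contained in \cite{Di,Sims}. The Simons-type identities used there require a smooth link. We use instead a variation by an ambient vector field, which is admissible at any junction.

\begin{prop}\label{p:cone}
Let $d\le3$. The interface of an $O(3)$-invariant minimizing cone in $\R^{d+2}$ is either empty or a model.
\end{prop}
\begin{proof}
The cone is the lift of a conical partition of $\{x_d>0\}\subset\R^d$, which minimizes $\int x_d^2\,dm$. Here $m$ is the interface measure, and $\nu$ denotes the normal to the interface. Comparison with a ball gives $m(B_{x_d/2}(x))\le Cx_d^{d-1}$. Hence
\begin{equation}\label{e:strip}
m(B_R\cap\{t<x_d<2t\})\le C_R\qquad\text{for all }t>0.
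\end{equation}

Let $f\in C^\infty_c(\{x_d>0\})$, let $\nabla^Tf$ be its tangential gradient, and put $s:=e_d\cdot\nabla^Tf$. The tangential Jacobian of $x\mapsto x+tf(x)e_d$ is
$$\sqrt{(1+ts)^2+t^2\nu_d^2|\nabla^Tf|^2}=1+ts+\frac{t^2}2\nu_d^2|\nabla^Tf|^2+O(t^3).$$
Multiplying by $(x_d+tf)^2$ and using minimality, we find
$$\int(2x_df+x_d^2s)\,dm=0,\qquad\int\Big(f^2+2x_dfs+\frac12x_d^2\nu_d^2|\nabla^Tf|^2\Big)dm\ge0.$$
The first identity, applied to $f^2/x_d$ in place of $f$, reads
$$\int\big(2f^2+2x_dfs-(1-\nu_d^2)f^2\big)\,dm=0.$$
Subtracting it from the second relation, we obtain the stability inequality
\begin{equation}\label{e:stab}
2\int\nu_d^2f^2\,dm\le\int\nu_d^2\,x_d^2\,|\nabla f|^2\,dm.
\end{equation}

Let $\eta_\eps(x_d)$ be the logarithmic cut-off between $\eps^2$ and $\eps$. By \eqref{e:strip}, $\int_{B_R}x_d^2|\nabla\eta_\eps|^2\,dm\le C_R/|\log\eps|$. So \eqref{e:stab} extends to all $f\in C_c^\infty(\R^d)$, and both sides are finite.

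By homogeneity, $\nu_d^2m=r^{d-2}dr\otimes\varsigma$ in polar coordinates, for a measure $\varsigma$ on the half-sphere. Suppose that $\varsigma\neq0$. Taking $f=f(r)$ and using $x_d\le r$, we get
$$2\int_0^\infty f^2r^{d-2}\,dr\le\int_0^\infty(f')^2r^d\,dr\qquad\text{for all }f\in C_c^\infty(0,\infty).$$
The best constant in this Hardy inequality is $(d-1)^2/4\le1$, a contradiction. Thus $\nu_d=0$ almost everywhere, and the phases do not depend on $x_d$. The lifted cone is then the product of $\R^3$ and a minimizing cone in $\R^{d-1}$, and (P3) applies.
\end{proof}

\begin{lemma}\label{l:axis}
Let $\F$ be a $G$-minimizing partition in an open set of $\R^{d+2}$, with $G$ and $\F$ invariant under $O(3)$. Suppose that on $L$ the metric $G$ is the direct sum of a metric on $L$ and $|dZ|^2$. Then the non-model points of $S\cap L$ form a set of dimension at most $d-4$, and at most $d-6$ if $N=2$. Near a model point of $S\cap L$, the sheets of $S$ and their common boundary are tangent to $\{0\}\times\R^3$ at their points on $L$. In particular, $S\cap L$ has dimension at most $d-2$.
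\end{lemma}
\begin{proof}
At a point of $L$ we can normalize $G$ by a linear change of $y'$. So blow-ups at points of $L$ are $O(3)$-invariant Euclidean minimizers. Suppose that the non-model points of $S\cap L$ have positive $\HH^s$ measure, with $s\geq0$ and $s>d-4$. Federer's reduction, with centers on $L$, gives an invariant minimizing cone whose interface is non-empty and is not a model, and which is invariant under $\max\{d-3,0\}$ independent translations along $L$. Removing these directions contradicts Proposition \ref{p:cone}. For $N=2$ we use (P3) in place of Proposition \ref{p:cone}.

At a model point on $L$ the tangent cone is $O(3)$-invariant. The normals to its sheets span an invariant subspace of dimension at most two, and such a subspace is contained in $L$. This gives the tangency. In particular, the sheets are transversal to $L$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{p:contact}]
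We apply Lemma \ref{l:axis} to $\widehat\Omega$. Near a model point on $L$, the sheets and their common boundary are transversal to $\{Z_1=Z_2=0\}$, and the resulting intersections are transversal to $\{Z_3=0\}$. The set $\overline\Sigma$ is the image under $\Psi$ of $S\cap\{Z_1=Z_2=0,\ Z_3\ge0\}$, so it consists of one or three $C^{1,\gamma}$ sheets. Their angles are those of the lifted sheets, because $\Psi$ is an isometry from this half-space with the metric $G$. At points of $\Gamma$, the sheets and the edge are tangent to $\partial_d\Psi=\nu$, which is the orthogonality. Finally, a triple junction requires three phases.
\end{proof}

\section{Finite perimeter of the phases}\label{s:per}

The bound \eqref{e:ahl} and Proposition \ref{p:fb}(d) give $\mu(\{t<\delta\le2t\})\le C$, which is not summable over dyadic values of $t$. In this section we gain a power of $t$.

\begin{lemma}[Porosity]\label{l:por}
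There are $c_0,r_0\in(0,1)$ such that, for every $x\in\Gamma$ and $r\le r_0$, there is $y\in\Gamma\cap B_r(x)$ with $B_{c_0r}(y)\cap\Sigma=\emptyset$.
\end{lemma}
\begin{proof}
Otherwise there are $x_k\in\Gamma$ and $r_k\le1/k$ such that every point of $\Gamma\cap B_{r_k}(x_k)$ is within $r_k/k$ of $\Sigma$. The corresponding blow-up limit minimizes $\J$, so it has a regular free boundary point in $B_{1/2}$. We blow up again at this point and take a diagonal sequence. After a rotation, we get a blow-up sequence $u_k\to(x_d)_+$ such that every point of $\partial\{u_k>0\}\cap B_2$ is within $o(1)$ of the rescaled interface.

By Proposition \ref{p:fb}(a), the construction of Lemma \ref{l:lift} applies to $u_k$ in a fixed ball, with charts $\Psi_k$ that converge to the identity in $C^1$. The functions $a_k$ satisfy $|a_k-1|\le Cy_d^{\alpha_0/2}$ and converge to $1$ locally uniformly in $\{y_d>0\}$. Hence $G_k\to I$ uniformly. By (P2), the lifted partitions subconverge to an $O(3)$-invariant Euclidean minimizer whose interface contains a relatively open subset of $L$. Since $L$ has dimension $d-1$, this contradicts Lemma \ref{l:axis}.
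\end{proof}

\begin{prop}\label{p:per}
There is $\eta>0$ such that $\mu(\{0<\delta\le t\})\le Ct^\eta$ for small $t$. The sets $\Omega_i$ have finite perimeter in $\R^d$.
\end{prop}
\begin{proof}
Let $\sigma:=\HH^{d-1}\res\Gamma$ and $A_t:=\{x\in\Gamma:\dist(x,\Sigma)<t\}$. Let $\{x_j\}$ be a maximal $t$-separated subset of $A_t$. Lemma \ref{l:por}, applied in $B_{t/4}(x_j)$, gives points $y_j\in\Gamma$ such that the sets $\Gamma\cap B_{c_0t/8}(y_j)$ are disjoint and contained in $A_{2t}\setminus A_{c_0t/8}$. The balls $B_t(x_j)$ cover $A_t$. So, by Proposition \ref{p:fb}(d),
$$\sigma(A_{2t})-\sigma(A_{c_0t/8})\ge c\,\sigma(A_t)\ge c\,\sigma(A_{c_0t/8}).$$
By iteration, $\sigma(A_t)\le Ct^\eta$ for some $\eta>0$.

Now let $\{p_j\}$ be a maximal $t/2$-separated subset of $\Sigma\cap\{t<\delta\le2t\}$, and let $q_j\in\Gamma$ be nearest to $p_j$. The sets $\Gamma\cap B_t(q_j)$ lie in $A_{4t}$ and have bounded overlap. By \eqref{e:ahl},
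$$\mu(\{t<\delta\le2t\})\le C\sum_jt^{d-1}\le C\sum_j\sigma(B_t(q_j))\le C\sigma(A_{4t})\le Ct^\eta.$$
Summing over dyadic values of $t$ proves the first claim, and so $\mu(\Omega_u)<\infty$. The essential boundary of $\Omega_i$ is contained in $\Gamma\cup\Omega_u$, and it has finite $\HH^{d-1}$ measure in both sets. Federer's criterion concludes the proof.
\end{proof}

\section{Proof of Theorem \ref{t:main} and Corollary \ref{c:3d}}\label{s:proof}

By \eqref{e:JJ} and truncation, $\inf J\ge\min J^*$. By Proposition \ref{p:per}, a minimizer of $J^*$ is admissible in \eqref{e:pb}. Hence it solves \eqref{e:pb}, and the two minima coincide. It follows that every solution of \eqref{e:pb}, with $\Omega_i$ replaced by $\Omega_i\cap\{u>0\}$, minimizes $J^*$. So the results of Sections \ref{s:relax}--\ref{s:per} apply to it.

By \eqref{e:min}, in $\Omega_u\cap D$ the partition is minimizing for the locally Lipschitz metric $u^{4/(d-1)}dx^2$. Section \ref{s:part} then gives (iv), and also $\mu=\HH^{d-1}\res\Sigma$ in $D$. Claim (i) follows from Lemma \ref{l:ball}, equation \eqref{e:pde} and Propositions \ref{p:lip}, \ref{p:fb} and \ref{p:per}. Claim (ii) follows from Proposition \ref{p:fb}. Indeed, near a point of $\Reg\setminus K$ the function $u$ is a classical solution of the one-phase problem, so $\Gamma$ is analytic there \cite{KN}. Claim (iii) follows from Propositions \ref{p:contact} and \ref{p:fb}(c), since $d^*\ge5$ and the simple and triple contact points form a relatively open subset of $K$. This proves Theorem \ref{t:main}.

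\smallskip
Let now $d=3$. The exceptional sets in (ii) and (iii) are empty. The set $K$ is compact, and every point of $K$ has a neighborhood containing at most one triple contact point. So there are finitely many of them.

It remains to check that Taylor's theorem \cite{Ta} applies in $\Omega_u\cap D$. Let $B\Subset\Omega_u\cap D$ be a ball of radius $r$. Let $\phi:B\to B$ be Lipschitz, with $W:=\{\phi\ne\mathrm{id}\}\Subset B$ and $\phi(W)\Subset B$. We take the phases to be open, with boundaries in $\Sigma$. The degrees $\deg(\phi,\Omega_i\cap B,\cdot)$ are locally constant in $B\setminus\phi(\Sigma)$ and add up to $1$. We assign each point to the first phase with positive degree. The new partition coincides with $\Omega$ near $\partial B$, and its interface lies in $\phi(\Sigma)$. By \eqref{e:min} and the Lipschitz continuity of $u$,
$$\HH^2(\Sigma\cap W)\le(1+Cr)\,\HH^2\big(\phi(\Sigma\cap W)\big),$$
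with $C$ locally uniform in $\Omega_u\cap D$. Thus $\Sigma$ is almost minimal in the sense of Almgren, which is the hypothesis of \cite{Ta}. This proves Corollary \ref{c:3d}.\qed

\section{Proof of Theorem \ref{t:log}}\label{s:log}

We reduce the free boundary condition to a Neumann condition, and then expand a Newtonian potential.

\smallskip\noindent\textbf{Flattening and reflection.}
At the origin $\Gamma$ is $C^1$, so $0\in\Reg$. Let $w:=u-x_d$ in $\overline\Omega_u$. By Proposition \ref{p:fb}(b) with $\alpha=3/4$ and by \eqref{e:tilde}, near $0$ we have
$$|w|\le C|x|^{7/4},\qquad|\nabla w|\le C|x|^{3/4},\qquad|\nabla\varphi|\le C|x'|^{3/4}.$$
In particular, the inner normal satisfies $0\le1-\nu_d\le C|x'|^{3/2}$. By Theorem \ref{t:main}(i), every Lipschitz function $\phi$ supported near $0$ satisfies
$$\int_{\Omega_u}\nabla w\cdot\nabla\phi\,dx=-\beta\int u\phi\,d\mu-\int_\Gamma(1-\nu_d)\phi\,d\HH^{d-1}.$$
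We pass to the coordinates $y=(x',x_d-\varphi(x'))$, which change the coefficients by $O(|y|^{3/4})$. The last integral takes the form
$$\int_{\{y_d=0\}}g\phi=-\int_{\{y_d>0\}}g(y')\,\partial_d\phi,\qquad|g|\le C|y'|^{3/2}.$$
Let $v$ and $m$ be the even extensions across $\{y_d=0\}$ of $w$ and of $u\mu$, in the new coordinates. Then, in a ball $B_R$,
$$\Delta v=\beta m+\dive F,\qquad|F(y)|\le C|y|^{3/2}.$$
Moreover, $m(B_s(z))\le C(|z|+s)s^{d-1}$, because $\overline\Sigma$ consists of $C^1$ sheets.

\smallskip\noindent\textbf{Expansion of the potential.}
We restrict $m$ and $F$ to $B_R$. Then $v$ is the sum of $\beta\Phi*m$, of $\Phi*\dive F$ and of a function that is harmonic in $B_R$. In each potential we subtract the first-order Taylor polynomial of the kernel at $y=0$, and we split the integral at $|z|=2|y|$.

The potential of $\dive F$ is an affine function plus $O(|y|^2)$, since $|z|^{-d-1}|F(z)|$ is integrable. In the potential of $m$, the region $|z|<2|y|$ contributes $O(|y|^2)$. So does the third-order remainder $O(|y|^3|z|^{-d-1})$ in the region $|z|>2|y|$. Since $v=o(|y|)$, the affine terms cancel, and
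$$v(y)=\frac\beta2\int_{2|y|<|z|<R}D^2\Phi(z)[y,y]\,dm(z)+O(|y|^2).$$

Let $T$ be the tangent cone of $\overline\Sigma$ at $0$, reflected across $\{z_d=0\}$. It is a model that is invariant in the direction $e_d$. The sheets of $\overline\Sigma$ are $C^{1,\gamma}$, where we may take $\gamma\le3/4$, and $u=x_d+O(|x|^{7/4})$. We decompose the integral with a smooth dyadic partition of unity and replace $m$ by $|z_d|\,\HH^{d-1}\res T$. This produces an error $O(|y|^2\rho^\gamma)$ at each scale $\rho$, and an error $O(|y|^2)$ at the two ends. Therefore
$$v(y)=\frac\beta2\,I_T(y)\log\frac1{|y|}+O(|y|^2),$$
where, denoting by $\omega_k$ the volume of the unit ball of $\R^k$,
$$I_T(y):=\frac1{d\omega_d}\int_{T\cap\partial B_1}\big(|y|^2-d(\theta\cdot y)^2\big)|\theta_d|\,d\HH^{d-2}(\theta).$$

\smallskip\noindent\textbf{The constants.}
Let $y_d=0$. If $T=\{z_1=0\}$, projecting along $e_d$ gives
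$$\int_{T\cap\partial B_1}|\theta_d|=2\omega_{d-2},\qquad\int_{T\cap\partial B_1}|\theta_d|\,\theta_j^2=\frac{2\omega_{d-2}}d\quad\text{for }1<j<d.$$
The mixed terms vanish by symmetry. Since $d\omega_d=2\pi\omega_{d-2}$, we obtain $I_T(y)=y_1^2/\pi$.

The integrand is invariant under $(\theta',\theta_d)\mapsto(-\theta',\theta_d)$. So a sheet of a triple junction, with unit normal $n_k$, contributes $(y\cdot n_k)^2/(2\pi)$. As $\sum_{k=1}^3(y\cdot n_k)^2=\frac32(y_1^2+y_2^2)$, in this case $I_T(y)=\frac3{4\pi}(y_1^2+y_2^2)$.

Finally, $v(y',0)=-\varphi(y')$ because $u=0$ on $\Gamma$. This gives both expansions.\qed

\begin{thebibliography}{99}
\bibitem{Al} W. K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. 95 (1972).
\bibitem{AC} H. W. Alt, L. A. Caffarelli, \emph{Existence and regularity for a minimum problem with free boundary}, J. Reine Angew. Math. 325 (1981).
\bibitem{BG} D. Bucur, A. Giacomini, \emph{A variational approach to the isoperimetric inequality for the Robin eigenvalue problem}, Arch. Ration. Mech. Anal. 198 (2010).
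\bibitem{CL} M. Cicalese, G. P. Leonardi, \emph{A selection principle for the sharp quantitative isoperimetric inequality}, Arch. Ration. Mech. Anal. 206 (2012).
\bibitem{CES} M. Colombo, N. Edelen, L. Spolaor, \emph{The singular set of minimal surfaces near polyhedral cones}, J. Differential Geom. 120 (2022).
\bibitem{DKT} G. David, C. Kenig, T. Toro, \emph{Asymptotically optimally doubling measures and Reifenberg flat sets with vanishing constant}, Comm. Pure Appl. Math. 54 (2001).
\bibitem{DG} C. De Lellis, F. Glaudo, \emph{Boundary Plateau laws I}, arXiv:2610.37559.
\bibitem{DS} D. De Silva, \emph{Free boundary regularity for a problem with right hand side}, Interfaces Free Bound. 13 (2011).
\bibitem{DJ} D. De Silva, D. Jerison, \emph{A singular energy minimizing free boundary}, J. Reine Angew. Math. 635 (2009).
\bibitem{Di} U. Dierkes, \emph{On the non-existence of energy stable minimal cones}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 7 (1990).
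\bibitem{GPV} C. Gasparetto, F. Paiano, B. Velichkov, \emph{Regularity for free boundary surfaces minimizing degenerate area functionals}, arXiv:2503.02535.
\bibitem{GLV1} S. Guarino Lo Bianco, D. A. La Manna, B. Velichkov, \emph{A two-phase problem with Robin conditions on the free boundary}, J. \'Ec. polytech. Math. 8 (2021).
\bibitem{GLV2} S. Guarino Lo Bianco, D. A. La Manna, B. Velichkov, \emph{Free boundary cluster with Robin condition on the transmission interface}, Calc. Var. Partial Differential Equations 64 (2025); arXiv:2204.00381.
\bibitem{JS} D. Jerison, O. Savin, \emph{Some remarks on stability of cones for the one-phase free boundary problem}, Geom. Funct. Anal. 25 (2015).
\bibitem{KN} D. Kinderlehrer, L. Nirenberg, \emph{Regularity in free boundary problems}, Ann. Scuola Norm. Sup. Pisa 4 (1977).
\bibitem{LM} G. Lawlor, F. Morgan, \emph{Paired calibrations applied to soap films, immiscible fluids, and surfaces or networks minimizing other norms}, Pacific J. Math. 166 (1994).
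\bibitem{Le} G. P. Leonardi, \emph{Infiltrations in immiscible fluids systems}, Proc. Roy. Soc. Edinburgh Sect. A 131 (2001).
\bibitem{Ma} F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.
\bibitem{OA} OpenAI, \emph{The critical dimension for one-phase Bernoulli minimizers}, preprint (2026), github.com/openai/math.
\bibitem{Sio} P. Simoes, \emph{A class of minimal cones in $\R^n$, $n\ge8$, that minimize area}, Ph.D. thesis, Berkeley, 1973.
\bibitem{Si} L. Simon, \emph{Cylindrical tangent cones and the singular set of minimal submanifolds}, J. Differential Geom. 38 (1993).
\bibitem{Sims} J. Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math. 88 (1968).
\bibitem{Ta} J. E. Taylor, \emph{The structure of singularities in soap-bubble-like and soap-film-like minimal surfaces}, Ann. of Math. 103 (1976).
\bibitem{Ve} B. Velichkov, \emph{Regularity of the one-phase free boundaries}, Lecture Notes of the Unione Matematica Italiana 28, Springer, 2023.
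\bibitem{We} G. S. Weiss, \emph{Partial regularity for a minimum problem with free boundary}, J. Geom. Anal. 9 (1999).
\end{thebibliography}

\end{document}
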